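\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathcal G}
\newcommand{\id}{\mathrm{id}}

\title[Newton diagrams and links]{Recovering the Newton diagram from a link with positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypersurface singularities, links, resolution graphs, Newton diagrams}
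\subjclass[2020]{Primary: 14J17, 32S25; Secondary: 52B20}

\begin{document}
\begin{abstract}
By a theorem of Braun and N\'emethi, a rational homology sphere link determines the Newton diagram of a non-degenerate surface singularity, up to a natural equivalence. We extend this theorem to a class of diagrams which is restricted only near the coordinate planes. The genera and the number of cycles in the resolution graphs of this class are unbounded. Within the class, the link determines the multiplicity and the embedded topological type. We also show that rationality of all exceptional curves does not suffice to recover the diagram.
\end{abstract}
\maketitle

\section{Introduction}

The oriented link of a normal surface singularity carries the same information as its minimal good resolution graph \cite{Neu}. For a hypersurface $\{f=0\}\subset(\mathbb C^3,0)$ one may ask how much of the equation it remembers. This sharpens Zariski's question \cite{Za} on the multiplicity, where the embedding of the link is given too. Mendris and N\'emethi \cite{MN} treated suspensions of irreducible plane curves with rational homology sphere links.

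For germs with non-degenerate Newton principal part, Braun and N\'emethi \cite{BN} proved that \emph{two Newton diagrams with the same rational homology sphere link are equivalent up to a permutation of coordinates}. Their equivalence $\sim$ is generated by inclusions between diagrams of isolated singularities. Later topological formulae for the geometric genus of such germs \cite{NS1,NS2,Si} keep the hypothesis on the link. It says that the diagram has no \emph{positive} lattice point, that is, no point of $\Z_{>0}^3$. Some hypothesis is needed, as the Brieskorn exponents $(3,7,21)$ and $(4,5,20)$ show \cite{BN}.

In this article we allow positive lattice points, and restrict only their position. A lattice polygon is called \emph{hollow} if it has no interior lattice point.

\begin{definition}
The Newton diagram $\Gamma$ of an isolated singularity is \emph{admissible} if
\begin{enumerate}[(A)]
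\item no positive lattice point of $\Gamma$ has a coordinate equal to $1$;
\item every face which meets two coordinate planes, or contains a lattice point at distance $1$ from a coordinate axis, is hollow.
\end{enumerate}
\end{definition}

Both conditions hold trivially if the link is a rational homology sphere.

\begin{theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be admissible diagrams. If non-degenerate germs with these diagrams have the same oriented link, then $\Gamma\sim\Gamma'$ up to a permutation of coordinates.
\end{theorem}

The invariants listed next are constant on equivalence classes \cite[\S3.2]{BN}.

\begin{corollary}
Among non-degenerate germs with admissible diagram, the link determines the Milnor number, the geometric genus, the spectrum, the multiplicity and the embedded topological type.
\end{corollary}

With a slightly stronger hypothesis on one germ, the monodromy allows us to drop admissibility for the other.

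\begin{theorem}\label{mono}
Let $f$ and $f'$ be non-degenerate isolated singularities. Assume that $\Gamma(f)$ satisfies \textup{(B)} and that none of its lattice points has a coordinate equal to $1$. If $f$ and $f'$ have the same oriented link and the same characteristic polynomial of the monodromy, then $\Gamma(f)\sim\Gamma(f')$ up to a permutation of coordinates.
\end{theorem}

The characteristic polynomial is an invariant of the embedded topological type \cite{Le}, so Zariski's question has a positive answer for such pairs. We add some comments on the scope of these results.

\begin{itemize}
\item The graphs of admissible diagrams have arbitrarily many cycles and arbitrarily large genera (\ref{ex:many}).
\item One would like to replace the hypothesis of \cite{BN} by the rationality of all exceptional curves. That statement is false (\ref{ex:flip}). In particular, (A) cannot be omitted from Theorem~\ref{main}.
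\item Without admissibility, a single elliptic curve in the resolution can prevent the link from determining the multiplicity (\ref{ex:ell}).
\item We do not know whether (B) is needed when (A) holds, nor whether the admissibility of one diagram suffices in Theorem~\ref{main}.
\end{itemize}

We quote \cite{BN} for rational homology spheres. The algorithm given there works along the arms of a tree, so for the other links we argue differently, by comparing two diagrams with the same graph. After the preparations of \S\S\ref{s:pre}--\ref{s:red}, we identify their hollow faces by affine maps fixing $(1,1,1)$ in \S\ref{s:cells}. Cones with this apex were used in \cite{NS1} to count lattice points. In \S\ref{s:corner} we match the boundary edges which do not lie in coordinate planes. In \S\ref{s:twist} we show that the identifications fit together, which proves Theorem~\ref{main}. Theorem~\ref{mono} and the examples are in \S\ref{s:last}.

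\section{Newton diagrams and their resolution graphs}\label{s:pre}

\subsection{The Newton boundary}

\begin{para}
We use $X,Y,Z$ as coordinates on $\mathbb C^3$. On the space of exponents, $p_1,p_2,p_3$ are the coordinate functions, $\ep_1,\ep_2,\ep_3$ are the unit vectors, and $\one=(1,1,1)$. Faces are compact and two-dimensional. Statements made for one ordering of the coordinates apply to all orderings.

All diagrams define isolated singularities: they meet each coordinate plane and have a vertex within distance $1$ of each axis \cite{Ko}. Unless $\Gamma$ is a segment, radial projection maps it onto a convex polygon. Its boundary edges are of two kinds \cite[\S2.1]{BN}. A \emph{plain edge} lies in a coordinate plane. For each axis missed by $\Gamma$ there is one \emph{corner edge}, which at the third axis has the form
\begin{equation}\label{AB}
AB=[(a,0,c),(0,1,b)],\qquad a\ge1 .
\end{equation}
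The adjacent non-compact facet of the Newton polyhedron is $p_1+ap_2=a$.

Thus each axis has its \emph{corner}, which is either a vertex on the axis or a corner edge. The corners $i$ and $j$ are joined by a possibly trivial arc of plain edges in the plane of the two axes.
\end{para}

\begin{para}\label{dets}
Let $(x,y,z)$ be the primitive normal vector of a face $F$. The \emph{determinant} of an edge is the greatest common divisor of the $2\times2$ minors of the normals of the two adjacent facets.

A plain edge of $F$ in $p_1=0$ has determinant $\gcd(y,z)$, and the lattice distance from it in the plane of $F$ is $p_1/\gcd(y,z)$. Hence its determinant is $1$ if and only if $F$ has a lattice point with $p_1=1$.

If \eqref{AB} is an edge of $F$, then $y=ax+(c-b)z$, so $\gcd(x,z)=1$. This edge has determinant $z$, and the lattice distance from it is $(p_1+ap_2-a)/z$.
\end{para}

\begin{para}\label{hollow}
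Up to integral affine isomorphism, a hollow polygon is one of the following \cite{Ra}: a triangle of height one, with edge lengths $(t,1,1)$; twice the unit triangle; a trapezoid of height one, with edge lengths $(t,1,t',1)$. All their angles are unimodular, except the one opposite to the edge of length $t>1$ in the first case.
\end{para}

\subsection{Oka's graph}

\begin{para}
We recall Oka's resolution \cite{Oka}; see also \cite[\S4.2]{BN} and \cite{NS2}. Each face gives a vertex, whose genus is the number of its interior lattice points. An edge of lattice length $t$ gives $t$ copies of a chain, obtained from the minimal regular subdivision of its normal cone. A chain of a boundary edge ends in a \emph{terminal} $\tau$, which stands for the non-compact facet. Each such chain has its own terminal, whose neighbour is denoted by $\tau^-$.

Call this graph $\widetilde G$. Deleting the terminals gives a good resolution graph $G$, with self-intersection numbers $-b_w$. Inside the chains, $b_w\ge2$.

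Each vertex $w$ of $\widetilde G$ carries a primitive covector $\n_w=(x_w,y_w,z_w)$. Put
\[
m_w=\min_\Gamma \n_w,\qquad L_w=\n_w(\one),\qquad k_w=m_w-L_w .
\]
At terminals $k_\tau=-1$. If $w\in G$ has genus $g_w$ and valency $\delta_w$ in $\widetilde G$, then
\begin{equation}\label{oka}
b_w\n_w=\sum_{w'\text{ adjacent to }w}\n_{w'},\qquad
b_wk_w=\sum_{w'\text{ adjacent to }w}k_{w'}+2g_w-2+\delta_w .
\end{equation}
The second identity follows from the first by Pick's formula. It is the adjunction formula for the canonical cycle, whose coefficients are $-k_w-1$. In particular, \emph{$k$ is determined by $G$}.
\end{para}

\subsection{Harmonic functions}

\begin{para}\label{harm}
A function $H$ on $\widetilde G$ is \emph{harmonic at} $w\in G$ if $b_wH_w$ is the sum of its values at the neighbours. It is \emph{harmonic} if this holds for all $w\in G$. The functions $x,y,z,L$ are harmonic.

The negative of the intersection matrix has a symmetric inverse $\Gr$ with positive entries. For a harmonic function,
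\[
H_w=\sum_\tau H_\tau\,\Gr(w,\tau^-)\qquad(w\in G).
\]
Negative definiteness also gives the following.
\begin{enumerate}
\item[(P)] Suppose that the outside neighbours of a set $W\subset G$ are some terminals and one vertex $v$. A function which is harmonic on $W$ and zero at these terminals is determined on $W$ by its value at $v$.
\end{enumerate}
\end{para}

\begin{para}\label{flux}
We use conjugate potentials, as in the theory of planar networks \cite{BSST}. Let $H,K$ be harmonic. The quantity $H_wK_{w'}-K_wH_{w'}$ is constant along an oriented chain. Its sum over the chains of an edge $e$, oriented away from a face $F$, is the \emph{flux} through $e$.

If $e$ has length $t$ and determinant $n$, and separates $F$ from a face $F_1$, the flux is $(t/n)(H_FK_{F_1}-K_FH_{F_1})$. For a boundary edge it is $\sum_\tau(H_{\tau^-}K_\tau-K_{\tau^-}H_\tau)$.

The fluxes out of a face add up to zero. Hence they are the increments of a function $\psi$ on the vertices of $\Gamma$, the \emph{potential} of $(H,K)$. If $H>0$ on $G$, the flux through an inner edge is a positive multiple of the jump of $K/H$ across it. Consequently, at an interior vertex, $\psi$ is a mean of its values at the neighbours, with positive weights.
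\end{para}

\section{Reduced representatives}\label{s:red}

\subsection{The reduction}

\begin{para}
By \cite{BN}, Theorem~\ref{main} holds if the link is a rational homology sphere. So from now on $\Gamma$ is admissible and has a positive lattice point. By (A), all coordinates of this point are at least $2$. As normal vectors of faces are positive, we obtain:
\begin{enumerate}
\item[(N)] No point of $\Gamma$ other than $(2,2,2)$ has all its coordinates $\le2$.
\end{enumerate}
Moreover, $\Gamma$ has at least two faces, since a single face would be hollow by (B).

We call a face \emph{special} if it is a triangle with vertices $(z,0,*)$, $(0,1,*)$ and $(0,1+t,*)$, where $z$ is the third entry of its normal vector. Property (R1) below is modelled on \cite[\S3.3]{BN}.
\end{para}

\begin{lemma}\label{reduce}
$\Gamma$ is equivalent to an admissible diagram with the same positive lattice points and the following properties.
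\begin{enumerate}
\item[(R1)] All boundary edges have determinant $>1$.
\item[(R2)] The boundary edges of a non-special face have distinct determinants.
\item[(R3)] Every lattice segment of the form \eqref{AB} contained in a face is a corner edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the equivalent admissible diagrams with the same positive lattice points, minimize first the number of lattice points and then the number of vertices.

(R1) Suppose that an edge in $p_2=0$ has determinant $1$. Its face has a lattice point $B$ with $p_2=1$, and by (A) we may assume $B=(0,1,b)$. Let $A=(a,0,c)$ be the endpoint of the edge with larger first coordinate. Then $\Gamma\cap\{p_1+ap_2\ge a\}$ is a smaller admissible diagram, with corner edge $AB$. This contradicts minimality.

If a corner edge \eqref{AB} has determinant $1$, its face has a lattice point $(r,s,*)$ with $r+(s-1)a=1$. The case $r=s=1$ is excluded by (A) and (N). Otherwise $s=0$, or $(r,s,a)=(0,2,1)$. In both cases the face has a plain edge of determinant $1$, which we have excluded.

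(R3) If the segment is not a corner edge, a face containing it has a vertex with $p_1+ap_2<a$. This face has an edge in $p_2=0$ and contains $B$, contradicting (R1).

(R2) Plain edges of one face have coprime determinants. Suppose that \eqref{AB} and another boundary edge of a face $F$ have the same determinant $z$. As $\gcd(x,z)=1$, the other edge is plain in $p_1=0$, or is a corner edge at the second axis. In both cases $z\mid y$. In the latter case $\gcd(y,z)>1$ forces the edge to have an endpoint $(0,*,1)$, which differs from $B$ by (N). So $F$ always has an edge in $p_1=0$.

The projection $(p_1,p_2)$ identifies the lattice of the plane of $F$ with $z\Z\times\Z$. The image of $F$ contains $(a,0)$, $(0,1)$ and $(0,2)$, and by (R1) it meets $p_2=0$ in one point. If it does not contain $(z,1)$, then $F$ is special.

Otherwise $C=(z,1,0)\in F$ by (A). If $a\ge2z$, this forces $(0,2,0)\in F$, against (N). So $a=z$. By (R3), $AC$ is a corner edge, and $F$ is a trapezoid. Enlarge $F$ by the point $A+B-C=(0,0,b+c)$, and then remove $A$. These are moves of \cite[\S3.1]{BN}. They replace $F$ by a hollow triangle with equally many lattice points, and they lower the number of vertices. This is a contradiction.
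\end{proof}

\begin{para}\label{kpos}
We call an admissible diagram with a positive lattice point \emph{reduced} if it satisfies (R1)--(R3). By (R1), $G$ is then the minimal good resolution graph, and the faces are its vertices of valency at least $3$, the \emph{nodes}. Thus the link determines $\widetilde G$.

Also, $k>0$ at all nodes. Indeed, eliminate the chains from the second system in \eqref{oka}. The inverse of the resulting matrix is the restriction of $\Gr$ to the nodes. The right-hand side at a node $v$ is $2g_v-2+\delta_v-\sum1/n$, where the sum is over the boundary chains at $v$ and $n\ge2$ denotes their determinants. This is non-negative, since $\delta_v\ge3$ and $v$ has an inner chain. Hence $k$ is positive at all nodes or zero at all nodes. It is positive at a face containing a positive lattice point.
\end{para}

\section{Two diagrams with the same graph}\label{s:cells}

\subsection{Cells}

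\begin{para}\label{setting}
Let $\Gamma$ be reduced. Assume either that $\Gamma'$ is reduced, or that both diagrams meet all three axes and $\Gamma'$ satisfies (R1). Identify their graphs $\widetilde G$ by a given isomorphism. Objects belonging to $\Gamma'$ get a prime; we have $k'=k$.

At a node, sort the inner chains by the node they lead to, and the boundary chains by their determinants. By (R2), the classes are the edges of the face, unless the face is special. Special faces are those with only two classes, so they correspond to each other.

The $t+1$ boundary chains of a special face are isomorphic: each is given by the continued fraction of $z/j$, where $jx\equiv-1\pmod z$. After permuting them, we may assume that the corner edges of special faces correspond. We obtain bijections $F\mapsto F'$ and $e\mapsto e'$ of faces and edges, preserving incidence, genera and lattice lengths.

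Let $D$ be the dual graph, with one vertex for each face, a vertex $\infty$ for the outside, and one edge for each edge of $\Gamma$. The two diagrams give two embeddings of $D$ in the sphere.
\end{para}

\begin{lemma}
The cyclic orders of the edges of $F$ and $F'$ agree up to reversal, unless $F$ is a hollow trapezoid.
\end{lemma}

\begin{proof}
By (B) and \ref{hollow}, we may assume that $F$ meets at most one coordinate plane. Then $F\cap\partial\Gamma$ is empty, a vertex or an edge, as is the intersection of $F$ with any other face. Hence the paths of $D$ around the vertices of $F$ form a simple cycle through all neighbours of $F$. So $F$ is the hub of a subdivided wheel. A wheel is $3$-connected, and its embedding in the sphere is unique up to reflection \cite{Wh}.
\end{proof}

\begin{para}\label{cut}
Suppose that the orders differ for a trapezoid $F$. Two edges of length $>1$ would be opposite in both $F$ and $F'$, so three edges are primitive. We can write the two orders as $(e_1,e_2,e_3,e_4)$ and $(e_2',e_1',e_3',e_4')$, where $e_3$ is a longest edge.

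Cut both trapezoids along the diagonal which splits off the unit triangle spanned by the first two edges. We regard these diagonals as corresponding \emph{flat} edges; the original edges are \emph{real}. The resulting polygons, together with the uncut faces, are the \emph{cells}. The node of a cell is the node of its face.

Each cell $F$ now has a combinatorial isomorphism onto $F'$. An inner edge is \emph{twisted} if the isomorphisms of its two cells differ on its endpoints. Flat edges are twisted.
\end{para}

\begin{lemma}\label{affine}
For a hollow cell $F$, this isomorphism is induced by an affine automorphism $\varphi_F$ of $\Z^3$ fixing $\one$. Its linear part $\lambda_F$ satisfies $\n'_w\circ\lambda_F=\n_w$ at the node of $F$ and along the chains of its real edges, including their ends.
\end{lemma}

\begin{proof}
By \ref{hollow}, the combinatorial isomorphism is induced by an isomorphism of lattice polygons. Take a unimodular angle formed by two real edges. The covectors of the node $v$ and of its neighbours on these two edges form a basis, in both diagrams. Define $\lambda_F$ by matching these bases. Since $k=k'$, the map $\varphi_F(p)=\one+\lambda_F(p-\one)$ carries the angle to the corresponding angle, and so $F$ to $F'$.

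Let $w$ be a neighbour of $v$ on any real edge of $F$. The covector $\n'_w\circ\lambda_F-\n_w$ is constant on $F$, so it is a multiple of $\n_v$. It vanishes at $P-\one$ for $P$ on that edge, whereas $\n_v(P-\one)=k_v\ne0$. Hence it is zero. Now continue along the chain using \eqref{oka}.
\end{proof}

We will often use the following consequence. If $z=z'$ at the node and on two adjacent real edges of $F$, then $\lambda_F\ep_3=\ep_3$. Conversely, $\lambda_F\ep_3=\ep_3$ implies $z=z'$ on all real edges of $F$. The same holds with $L$ and $\one$ in place of $z$ and $\ep_3$.

\subsection{Twisted edges}

An inner edge is \emph{crossing} if both endpoints are on $\partial\Gamma$. Crossing edges are the bridges of the adjacency graph of the cells, so they correspond to each other. Their endpoints lie in different coordinate planes, hence their cells are hollow.

\begin{lemma}\label{twist}
\begin{enumerate}[\upshape(a)]
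\item Every twisted edge is crossing.
\item Let $u$ be the primitive vector of an edge separating hollow cells $F$ and $F_1$. Then $\lambda_{F_1}^{-1}\lambda_F(p)=p-\eta(p)u$ for an integral covector $\eta$. If the edge is twisted, then $\eta(u)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $PQ$ be an inner edge with $P\notin\partial\Gamma$. In the dual graph of the cells, extended by $\infty$, its two cells are joined by three internally disjoint paths: the edge itself, the path around $P$, and the path around $Q$.

In the embedding given by $\Gamma'$, the first two paths bound one region of this theta graph. So they leave the two cells on the same side of the dual edge. This means that both cells send $P$ to the same endpoint.

(b) For a real edge, $\lambda_{F_1}^{-1}\lambda_F$ preserves the covectors of the chain, which span $u^\perp$. For a flat edge, $\varphi_{F_1}^{-1}\varphi_F$ fixes $\one$ and the apex of the unit triangle of \ref{cut}, and it interchanges the other two vertices. In both cases the linear part is the identity modulo $u$. It sends $u$ to $-u$ if the edge is twisted.
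\end{proof}

\section{The corner edges}\label{s:corner}

In this section both diagrams are reduced, so their roles are symmetric. The terminal value of $L$ is $1$ for a plain edge and $1+a$ for the corner edge \eqref{AB}. We have to show that these values agree in the two diagrams.

\subsection{Finding the axis}

\begin{lemma}\label{unit}
Let a hollow cell $F$ contain a point $(1,1,h)$. Suppose that it has a boundary edge of determinant $z_F$ whose terminal covector vanishes on $\ep_3$. Then $\lambda_F\ep_3$ is one of $\ep_1,\ep_2,\ep_3$.
\end{lemma}

\begin{proof}
Put $\ep=\lambda_F\ep_3$. We have $h>2$ by (N), and $\one+(h-1)\ep\in F'$. So the entries of $\ep$ are non-negative.

The terminal covector of the corresponding edge vanishes on $\ep$, hence on each $\ep_j$ occurring in $\ep$. By \ref{dets}, $\n'_F(\ep_j)$ is then a positive multiple of the determinant $z_F$. But $\n'_F(\ep)=z_F$.
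\end{proof}

A cell is \emph{thin} if it is a triangle with vertices
\[
A=(a,0,c),\qquad B=(0,1,b),\qquad C=(p,1,0),\qquad a,c\ge0 .
\]
These are the moving triangles of \cite[\S3.1]{BN}. By (R3), $AB$ and $AC$ are boundary edges. Their determinants are $z$ and $x$, which are coprime.

\begin{lemma}\label{thin}
A thin cell $F$ is a face, and $F'$ is thin. After a permutation of the coordinates of $\Gamma'$, the map $\varphi_F$ fixes $B$ and $C$ and preserves $p_2$.
\end{lemma}

\begin{proof}
The edge $BC$ contains points $(1,1,h)$ and $(h_1,1,1)$, with $h,h_1>2$. Suppose it is twisted, and let $\theta$ be the automorphism of \ref{twist}(b). It preserves $BC-\one$ and $\n_F$. As in \ref{unit}, $\theta\ep_1$ and $\theta\ep_3$ are non-negative combinations of $\ep_1,\ep_3$. Their $\n_F$-values $x,z$ are coprime and greater than $1$. So $\theta$ fixes $\ep_1$ and $\ep_3$, a contradiction. Hence $BC$ is real, and $F$ is a face.

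By \ref{unit}, we may assume that $\lambda_F$ fixes $\ep_1$ and $\ep_3$. Then $\varphi_F$ fixes $B$ and $C$, and $\varphi_F(A)$ has second coordinate $0$ or $2$. In the latter case $F'$ is the whole of $\Gamma'\cap\{p_2\ge1\}$, because its other two edges are boundary edges. Then $\Gamma'$ would have no positive lattice point.
\end{proof}

\begin{lemma}\label{axis}
Let $e$ be a corner edge at the third axis, in the cell $F$. Then $\lambda_F\ep_3=\ep_j$ for some $j$. The edge $e'$ is either the corner edge at the $j$-th axis, or a plain edge with an endpoint on that axis.
\end{lemma}

\begin{proof}
Write $e$ as in \eqref{AB}, and put $\bar P=(p_1-1,p_2-1)$ for a point $P$. Take a lattice point $R=(r,s,*)\in F$ at lattice distance one from $e$. Then
\[
\bar R=-\alpha\bar B-\beta\bar A,\qquad \beta=s-1,\quad\alpha=r-1+(a-1)(s-1),\quad\alpha+\beta=z-1 .
\]
By (R1), $s\ge1$, and $r=0$ implies $a,s\ge2$. Hence $\alpha,\beta\ge0$, so $F$ contains a point $(1,1,h)$. By \ref{unit}, we may assume $\lambda_F\ep_3=\ep_3$. The terminal covector of $e'$ vanishes on $\ep_3$, so we are done if $e'$ is a corner edge.

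Otherwise $F$ is not special. This gives $z\ge3$: if $z=2$, then $(r,s)$ is $(2,1)$ or $(1,2)$, against (A) and (N), or else $(r,s,a)=(0,2,2)$ and the face is special by (R2).

The edge $e'$ is primitive with determinant $z'_F=z$. So we may write $e'=[(0,i,*),(0,i+1,*)]$, and we must show $i=0$. The point $R'=\varphi_F(R)$ satisfies
\[
\bar R'=\alpha_1(1,1-i)+\beta_1(1,-i),\qquad\{\alpha_1,\beta_1\}=\{\alpha,\beta\}.
\]
Its second entry is at least $-1$. Thus $i\ge1$ forces $i=1$ and $\beta_1\le1$.

If $\beta_1=1$, then $R'=(z,0,*)$. By (R3) and (R2), the face of $F'$ is special, which is false.

If $\beta_1=0$, then $s=1$ or $r=a=1$. These cases are symmetric, so let $s=1$. By (A), $R=R'=(z,1,0)$, and $\varphi_F(A)=(0,2,b')$ for some $b'$. Now $AR$ is a boundary edge by (R3). Hence so is $[(0,2,b'),(z,1,0)]$. This requires $b'\le1$, against (N).
\end{proof}

\subsection{Finding the coordinate planes}

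\begin{proposition}\label{planes}
Let $e=AB$ be as in \eqref{AB}, and assume that its cell $F$ is not thin. Then $e'$ is a corner edge, and $p_1\circ\lambda_F^{-1}$, $p_2\circ\lambda_F^{-1}$ are coordinate functions.
\end{proposition}

\begin{proof}
Arrange that $\lambda_F\ep_3=\ep_3$. Turn around $B$, starting from $e$, until the first further edge $\gamma=BP$ with $P\in\partial\Gamma$. We first show that all cells passed have the same map $\lambda_F$. We then find $p_1\circ\lambda_F^{-1}$ from $\gamma$.

\emph{Step 1: a sign pattern.} Cut $\Gamma$ along all crossing edges, and let $\Omega$ be the piece containing $F$. Let $e=\gamma_0,\gamma=\gamma_1,\gamma_2,\dots,\gamma_l$ be the edges of $\partial\Omega$, in cyclic order. By \ref{twist}(a), the corresponding edges bound $\Omega'$ in the same order. Each $\gamma_i$ determines an arc of $\partial\Gamma$: either itself, or the arc it cuts off.

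The boundary edges with $z_\tau>0$ form an arc $J$. It consists of the plain edges in $p_3=0$ and the corner edges at the first two axes, and it does not contain $e$. The indices $i$ whose arc shares an edge with $J$ form an interval $I\subset\{1,\dots,l\}$. Define $J'$ and $I'$ in the same way from $z'$.

Choose one terminal on the $i$-th arc. Let $E_i$ be the harmonic function equal to $1$ there and to $0$ at the other terminals. By (P), every harmonic function whose terminal values are supported on this arc is a multiple of $E_i$ on the nodes of $\Omega$. Hence, on these nodes,
\[
z-z'=\sum_{i=1}^l c_iE_i ,
\]
where $c_i>0$ on $I\setminus I'$, $c_i<0$ on $I'\setminus I$, and $c_i=0$ outside $I\cup I'$.

Suppose that $i\in I\cap I'$ is not an end of $I$. Then $\gamma_i$ is a plain edge with no endpoint on an axis. By \ref{axis}, applied to $\Gamma'$, the edge $\gamma_i'$ is plain too, so $c_i=0$. The same holds if $i$ is not an end of $I'$. It follows that the sequence $c_1,\dots,c_l$ changes sign at most once.

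\emph{Step 2: propagation around $B$.} Put
\[
H=\sum_{c_i>0}c_iE_i,\qquad K=-\sum_{c_i<0}c_iE_i .
\]
We claim that if $BQ$ is an edge of $\Omega$ with $Q\notin\partial\Gamma$, and $z=z'$ at its two faces, then $z=z'$ at all faces around $Q$.

As $H_F=K_F$, the two functions are both zero or both positive on $G$. Only the second case needs proof. Let $\psi$ be the potential of $(H,K)$ with $\psi(A)=\psi(B)=0$. By Step 1, along $\partial\Gamma\setminus e$ it is first monotone in one direction and then in the other. So, up to a global sign, $\psi\ge0$ on $\partial\Gamma$, and hence everywhere by \ref{flux}.

The flux through $BQ$ is zero, so $\psi(Q)=0$. By the mean value property, $\psi$ vanishes at all neighbours of $Q$. Therefore $K/H$ is constant, equal to $1$, around $Q$. This proves the claim.

The cells around $B$ are hollow by (B). By the claim and induction, all cells between $e$ and $\gamma$ have $\lambda\ep_3=\ep_3$. The maps $\varphi$ of two consecutive cells also agree at $\one$ and on their common edge $BQ$, which is not twisted. Since $p_2(Q)\ge2$, the vectors $B-\one$, $Q-\one$, $\ep_3$ are independent. So all these maps coincide. Write $\varphi$ and $\lambda$ for them, and put $B'=\varphi(B)$, $P'=\varphi(P)$.

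\emph{Step 3: $p_1\circ\lambda^{-1}$ is a coordinate function.} By (R3), $p_2(P)\ne0$. Suppose first that $p_1(P)=0$. Then $p_1\circ\lambda^{-1}$ is the terminal covector of $\gamma'$, and it vanishes on $\ep_3$. By \ref{axis} for $e$, the edge $\gamma'$ is not a corner edge at the third axis. So it is plain, as required.

Otherwise $P=(p,q,0)$ with $p,q\ge1$. If $q=1$, then $F$ is the triangle $ABP$ and is thin. Thus $q\ge2$.

We have $z=z'$ on the real edges of the last cell passed. So the potential of $(z,z')$ has equal values at $B$ and $P$. Hence $\sum(z_\tau z'_{\tau^-}-z'_\tau z_{\tau^-})=0$ on each of the two arcs of $\partial\Gamma$ between $B$ and $P$. Both boundary edges at $P$ belong to $J$. It follows that $J'$ has edges on both arcs between $B'$ and $P'$.

As $e'$ is not in $J'$, the vertex $P'$ is an inner point of $J'$. So $P'=(p',q',0)$ with $p',q'\ge1$. By \ref{axis}, $e'$ is the third corner or touches it. After interchanging the first two coordinates of $\Gamma'$ if necessary, we thus have $p_1(B')=0$, and the arc determined by $\gamma'$ passes through the second corner. The functions $y$ and $y'$ vanish at the terminals of this arc.

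If $\gamma$ is a corner edge, \ref{axis} gives $\lambda\ep_2=\ep_2$, since $\gamma'$ neither is a corner edge at the first axis nor meets that axis. If $\gamma$ is crossing, then $y$ and $y'$ are proportional beyond $\gamma$ by (P). The map of the cell beyond $\gamma$ then sends $\ep_2$ to a positive multiple of $\ep_2$, hence to $\ep_2$. By \ref{twist}(b), in both cases $\lambda\ep_2-\ep_2$ is parallel to $\gamma'$. Therefore
\[
p=|\det(P-B,\ep_2,\ep_3)|=|\det(P'-B',\ep_2,\ep_3)|=p' .
\]
The affine functions $p_1\circ\varphi$ and $p_1$ now agree at $B$, $P$, $\one$ and $\one+\ep_3$. These points are affinely independent because $q\ge2$. So $p_1\circ\varphi=p_1$.

\emph{Step 4.} Number the first two coordinates of $\Gamma'$ so that $p_1\circ\varphi=p_1$. The endpoints of $e'$ have first coordinates $0$ and $a$. A plain edge as in \ref{axis} would have $a\le1$. So if $a\ge2$, then $e'$ is a corner edge with terminal covector $p_1+ap_2$, and thus $p_2\circ\lambda=p_2$.

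If $a=1$, then $A$ and $B$ play symmetric roles. Steps 1--3, applied at $A$, give $p_2\circ\lambda=p_2$. The terminal covector of $e'$ is then $p_1+p_2$, so $e'$ is a corner edge.
\end{proof}

\subsection{Moving the thin faces}

\begin{proposition}\label{matched}
After replacing $\Gamma'$ by an equivalent reduced diagram, the following holds.
\begin{enumerate}
\item[(C)] Corner edges correspond to corner edges. The map $\lambda$ of their cell matches the two coordinate functions vanishing on their axis.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{thin} and \ref{planes}, (C) holds at non-thin faces. In particular, $L=L'$ at their terminals. We show that $L=L'$ at all nodes. Otherwise, by symmetry, the maximum $\nu$ of $L/L'$ over the nodes exceeds $1$. The harmonic function $H=\nu L'-L$ is non-negative at the nodes and on the inner chains, and it vanishes at some node $v$.

Suppose that $v$ is thin, and use the coordinates of \ref{thin}. Then $\one-\lambda^{-1}\one$ is a combination of $B-\one$ and $C-\one$. So $L-L'=\rho k$ on the chain of $BC$, for a constant $\rho$. Let $w$ be the neighbour of $v$ on this chain. The covector $\n'_w/k_w-\n'_v/k_v$ vanishes on $B-\one$ and $C-\one$, and is positive on $\varphi(A)-\one$. So it is a negative multiple of $p_2$. Hence $H/k=(\nu-1)L'/k-\rho$ is smaller at $w$ than at $v$. This gives $H_w<0$, a contradiction.

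Thus $v$ is not thin, and $H>0$ on its boundary chains. Harmonicity at $v$ shows that there are no such chains and that $H$ vanishes at the adjacent nodes. Repeating this, we find that no node has a boundary chain, which is absurd.

At a thin face we now have $x=x'$, $z=z'$ and $L=L'$ in the coordinates of \ref{thin}. So $F$ and $F'$ lie in one plane and differ only in the position of the vertex in $p_2=0$. Moving this vertex is an equivalence \cite[\S3.1]{BN}, and it changes no other face. Afterwards $F'=F$ and $\lambda_F=\id$ in these coordinates.
\end{proof}

\section{The proof of the main theorem}\label{s:twist}

\subsection{The corners}

Theorem~\ref{main} follows from \ref{reduce}, \ref{matched} and the next statement.

\begin{proposition}\label{rigid}
In the setting of \ref{setting}, condition \textup{(C)} implies that $\Gamma=\Gamma'$ up to a permutation of coordinates.
\end{proposition}

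The proof occupies this section. It uses admissibility only for $\Gamma$. By (C), $L$ and $L'$ have the same terminal values, so $L=L'$. Hence $\lambda_F\one=\one$ and $\varphi_F=\lambda_F$ for every hollow cell.

\begin{lemma}\label{vertex}
Let $Q$ be a vertex of $\Gamma$ on an axis. No edge at $Q$ is twisted, and the corresponding vertex $Q'$ lies on an axis.
\end{lemma}

\begin{proof}
Let $Q=(0,0,d)$; then $d>2$. A twisted edge at $Q$ would end at $P=(p,q,0)$ with $p,q>0$. A lattice automorphism interchanges $P$ and $Q$, so $P/d$ is integral. Then $(Q+(d-1)P)/d$ violates (A).

The cells around $Q$ are hollow. The maps of two consecutive cells agree on their common edge and at $\one$. So they are equal, unless this edge lies in $p_1=p_2$; there is at most one such edge.

Suppose that $Q'$ lies on only one coordinate plane $p_j=0$. By \ref{affine} and (C), $p_j$ pulls back to $p_1$ under the map of the first cell and to $p_2$ under that of the last, or conversely. So the exceptional edge exists. Let $u$ be its primitive vector, directed away from $Q$. By \ref{twist}(b), $p_1-p_2$ is divisible by $u_1$. Hence $Q+u=(1,1,*)$, against (A) and (N).
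\end{proof}

\begin{para}\label{caps}
The three corners of $\Gamma$ therefore correspond to the three corners of $\Gamma'$. Number the coordinates of $\Gamma'$ accordingly. For a cell containing the $i$-th corner, we then have $\lambda\ep_i=\ep_i$.

By \ref{twist} and \ref{vertex}, a twisted edge cuts off a \emph{cap}, which contains exactly one corner. At the third axis such an edge has endpoints
\begin{equation}\label{PP}
P_1=(\alpha,0,h_1),\qquad P_2=(0,\beta,h_2),\qquad\alpha,\beta,h_1,h_2>0 .
\end{equation}
Caps at the same axis are nested, and caps at different axes have disjoint interiors.

Cut both diagrams along the twisted edges. On each piece, the combinatorial isomorphisms of the cells glue together. On the piece outside all caps, the plane of a plain edge is determined by the two corners or caps between which it lies. Together with (C), this gives $\n'_\tau=\n_\tau$ there.

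Passing a twisted edge at the third axis interchanges the two sides $p_1=0$ and $p_2=0$. Thus, on a piece lying in an odd number of caps at this axis, $\n'_\tau$ arises from $\n_\tau$ by interchanging the first two entries. For an even number, $\n'_\tau=\n_\tau$.

If there is no twisted edge, then $\n=\n'$ at all terminals, hence everywhere. Also $m=k+L=m'$, so $\Gamma=\Gamma'$. It remains to exclude twisted edges.
\end{para}

\subsection{There are no twisted edges}

\begin{lemma}\label{arith}
Let \eqref{PP} be twisted.
\begin{enumerate}[\upshape(a)]
\item The maps of its two cells do not both fix $\ep_3$.
\item If $\alpha\ne\beta$, then $h_1/\alpha+h_2/\beta<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\theta(p)=p-\eta(p)u$ of \ref{twist} fixes $\one$ and interchanges $P_1$ and $P_2$.

(a) Otherwise $\eta$ vanishes on $\one$ and $\ep_3$, so it is an integral multiple of $p_1-p_2$. As $\eta(u)=2$ and $u_1u_2<0$, we get $(u_1,u_2)=\pm(1,-1)$. If the edge is primitive, it is a boundary edge by (R3). If not, it contains a positive lattice point with $p_1=1$. Both are impossible.

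(b) The entries of $P_1$ and of $P_2$ have the same greatest common divisor $d$, so $d\le\min(\alpha,\beta)$. The integral covector $p_2\circ\theta-p_1$ vanishes at $\one$ and $P_2$, and takes the value $\beta-\alpha$ at $P_1$. So it is a non-zero integral multiple of the primitive covector $\det(\,\cdot\,,P_2,\one)/d$. Evaluating at $P_1$ gives
\[
|\alpha\beta-\alpha h_2-\beta h_1|\le d\,|\alpha-\beta|<\alpha\beta .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of \ref{rigid}]
In a cap at the third axis, $z$ and $z'$ vanish at the terminals and agree at the corner. By (P) they agree throughout the cap, so all its cells have $\lambda\ep_3=\ep_3$. By \ref{arith}(a), the cap contains no further twisted edge. So there is at most one twisted edge $e_i$ at the $i$-th axis.

For $e_3$ as in \eqref{PP}, put $\sigma_3=\beta-\alpha$. Let $v_3$ be the node of the cell adjacent to $e_3$ outside the cap. Define $\sigma_i$ and $v_i$ similarly, and put $\sigma_i=0$ if $e_i$ does not exist.

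Let $w$ be $v_3$ or a vertex of $G$ outside the cap of $e_3$. By (P), the function $\Gr(w,\cdot)$ is proportional to $z$ on the cap. For a terminal $\tau$ of the cap, $z_{\tau^-}$ is the $z$-value of its face divided by the determinant of its edge. So $x_\tau z_{\tau^-}$ and $y_\tau z_{\tau^-}$ are the changes of $p_2$ and $p_1$ along the corresponding primitive segment. Summing over the cap and using \ref{caps}, we find
\[
\sum_\tau(x_\tau-x'_\tau)\Gr(w,\tau^-)=-\sum_\tau(y_\tau-y'_\tau)\Gr(w,\tau^-)=\sigma_3\frac{\Gr(w,v_3)}{z_{v_3}} .
\]
The analogous formulae hold for the other caps. Hence, outside the first two caps and at $v_1,v_2$,
\begin{equation}\label{zz}
z_w-z'_w=\pm\sigma_1\frac{\Gr(w,v_1)}{x_{v_1}}\pm\sigma_2\frac{\Gr(w,v_2)}{y_{v_2}} .
\end{equation}
The left side vanishes at the third corner. So $\sigma_1=0$ if and only if $\sigma_2=0$. By symmetry, the $\sigma_i$ are all zero or all non-zero. (For a central triangle, a similar alternative occurs in \cite[\S5.4]{BN}.)

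Suppose that they are all zero, and that $e_3$, say, exists. Both terms of \eqref{zz} vanish. By harmonicity at $v_1$ and $v_2$, the contributions of the two caps also vanish on the chains of $e_1$ and $e_2$, when these edges are real. So $z=z'$ on all real edges of the cell adjacent to $e_3$ outside its cap. This contradicts \ref{arith}(a).

Suppose that they are all non-zero. Add the three inequalities \ref{arith}(b); the sum of the left sides is less than $6$. On the plane $p_2=0$, the endpoint of $e_3$ contributes its ratio $p_3/p_1$, and the endpoint of $e_1$ contributes its ratio $p_1/p_3$. As the two edges do not cross, the product of these numbers is at least $1$. So their sum is at least $2$. The same holds on the other two planes, and the total is at least $6$. This contradiction completes the proof.
\end{proof}

\section{The monodromy. Examples}\label{s:last}

\subsection{The proof of Theorem~\ref{mono}}

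\begin{para}
By \cite{BN}, we may assume that $\Gamma=\Gamma(f)$ has a positive lattice point. It has no corner edge, and it is reduced by \ref{dets}. Adding high powers of the variables, we may assume that $\Gamma'=\Gamma(f')$ meets all axes. Oka's resolution for $f'$ dominates the minimal good resolution, whose graph is the graph $G$ of $\Gamma$. The nodes of $G$ are faces of $\Gamma'$, and they have the same values of $k$ in both diagrams.

On the minimal good resolution of $\{f'=0\}$, write the divisor of $XYZ$ as $L'+C$, where $C$ is the strict transform. Every non-terminal vertex of the graph $\widetilde G$ of $\Gamma'$ has valency at least $2$. So $C$ meets each curve of valency $1$ in $G$. On the other hand, the cycle $L$ has intersection number $-1$ with these curves and $0$ with the others. By the positivity of $\Gr$, either $L'=L$, or $L'>L$ at every vertex of $G$.

Suppose that $L'=L$. Then $C$ meets only the end curves, each once and transversally. By the valency condition, Oka's resolution arises by blowing up double points of the total divisor. The last blow-up would give a $(-1)$-vertex of valency $2$ in $\widetilde G$, and there are no such vertices. So Oka's resolution is minimal, and $\Gamma'$ satisfies (R1). Now \ref{rigid} applies, since (C) is vacuous.
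\end{para}

\begin{para}
Suppose that $L'>L$, so that $m'>m$ at all nodes. For a diagram with intercepts $d_1,d_2,d_3$ on the axes, Varchenko's formula \cite{Va} and Pick's formula give the characteristic polynomial $\Delta$:
\[
(T-1)\Delta(T)=\prod_{i}(T^{d_i}-1)\prod_F\Bigl((T^{m_F}-1)^{\chi_F}\prod_{e}(T^{m_F/n_e}-1)^{-t_e}\Bigr).
\]
Here $e$ runs over the boundary edges of $F$ with determinant $n_e>1$, and $t_e$ is the length of $e$. The exponent $\chi_F$ is $2g_F-2$ plus the valency of $F$ in Oka's graph without terminals. In particular, the roots of $\Delta_f$ have order at most $\max m_F$.

Consider a face $F$ of $\Gamma'$ with $\chi_F\le0$ whose factor is not $1$. It is hollow, it has a single inner edge, which is primitive, and it has at most one primitive boundary segment of determinant $n>1$. Put $n=1$ if there is none. Its factor is $(T^{m'_F/n}-1)^{-1}$.

Two boundary edges of $F$, of determinants $n$ and $1$, meet on an axis, say at $(0,0,d_3')$. Their angle has index $z'_F/n$, and it is unimodular by \ref{hollow}. So $m'_F/n=d_3'$, and the factor of $F$ cancels against $T^{d_3'}-1$. Distinct such faces use distinct axes.

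Let $N$ be the largest $m'_F$ with $\chi_F>0$. All remaining denominators have degree less than $N$, so $\Delta_{f'}$ has a root of order $N$. The nodes of $G$ have $\chi_F>0$, hence $N>\max m_F$. Thus $\Delta_{f'}\ne\Delta_f$, and Theorem~\ref{mono} follows.\qed
\end{para}

\subsection{Examples}

\begin{example}\label{ex:many}
Take a diagram meeting all axes, in which the faces meeting two coordinate planes are hollow. Multiply the three coordinates by distinct primes which divide no entry of a normal vector of a face. This creates no new lattice points on the faces. So the new diagram satisfies the hypotheses of both theorems.

Diagrams to start from arise as follows. Choose a regular lattice subdivision of the triangle $p_1,p_2\ge0$, $p_1+p_2\le d$, which has the hypotenuse as an edge and whose cells meeting two sides are hollow. Lift it by a decreasing convex function, integral at lattice points and zero on the hypotenuse. The other cells are unrestricted. Their interior lattice points give the genera, and the interior vertices give independent cycles of the graph.
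\end{example}

\begin{example}\label{ex:flip}
Consider the non-degenerate germs
\begin{align*}
f_1&=Z^{12}+X^2Z^5+(X^3+Y^3)Z^2+X^4+Y^5,\\
f_2&=Z^{12}+Y^2Z^5+(X^3+Y^3)Z^2+X^4+Y^5 .
\end{align*}
The diagram of $f_1$ consists of four hollow triangles in a row, with normals
\[
(21,20,6),\qquad(3,3,1),\qquad(2,2,1),\qquad(5,4,4).
\]
The diagram of $f_2$ arises by interchanging $p_1$ and $p_2$ on the first two triangles. This preserves the edge $[(3,0,2),(0,3,2)]$ and the normals on both sides of it. So the two resolution graphs are isomorphic, and all exceptional curves are rational.

The moves generating $\sim$ do not change the part of a diagram where all $p_i>1$. The first and the last triangle both meet this region. The only permutation carrying $(21,20,6)$ to a normal of $\Gamma(f_2)$ is the transposition of the first two entries. It carries $(5,4,4)$ to $(4,5,4)$, which is not a normal of $\Gamma(f_2)$. Hence the diagrams are inequivalent for every ordering of the coordinates. They satisfy (B), and (A) fails only at $(1,2,2)$ and $(2,1,2)$.
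\end{example}

\begin{example}\label{ex:ell}
The germs $X^8+Y^3+XZ^3$ and $X^{15}+Y^2+XZ^4$ have multiplicities $3$ and $2$. For both, Oka's graph is an elliptic $(-1)$-curve with one chain of six rational $(-2)$-curves attached. Pairs of elliptic hypersurface singularities with equal graphs and different analytic invariants are well known; see \cite{Ne}.
\end{example}

\end{document}
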